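\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}} \def\EE{\mathbb{E}} \def\RR{\mathbb{R}} \def\ZZ{\mathbb{Z}}
\def\ff{\mathcal{F}} \def\cc{\mathcal{C}} \def\eee{\mathscr{E}}
\def\e{\varepsilon} \def\p{\varphi} \def\a{\alpha}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\sT}{\mathsf{T}} \newcommand{\sF}{\mathsf{F}} \newcommand{\sB}{\mathsf{B}}

\title[Lower escape rate and volume growth]{Lower escape rate of Markov chains and
Brownian motions under volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

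\begin{document}

\begin{abstract}
Volume growth is known to bound the upper escape rate of a symmetric Markov process.
We show that it also controls the liminf behavior, for Markov chains on weighted graphs
and for Brownian motions on complete manifolds, with no heat kernel, curvature or
homogeneity assumption. If the volume grows at most like $r^d$, then the upper bound in
Chung's law of the iterated logarithm holds with the exact Euclidean constant. If $d>2$,
the process also comes within $o(\sqrt t\,(\log t)^{-1/(d-2)})$ of its starting point at
arbitrarily large times. The underlying integral test differs from that of Dvoretzky and
Erd\H{o}s by a logarithm, and an example shows that the difference is real. For arbitrary
volume growth we obtain a sharp test of Carleman type for returns to balls.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Brownian motion case}
Let $(W_t)_{t\ge0}$ be the Brownian motion on $\RR^d$, and let $j_\nu$ be the first
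positive zero of the Bessel function $J_\nu$. Chung's law of the iterated logarithm
(\cite{Chung}, \cite{CT}) says how slowly $W$ can spread:
\begin{equation}\label{eq-chung}
\liminf_{t\to\infty}\sqrt{\frac{2\log\log t}{t}}\,\sup_{s\le t}|W_s|=j_{d/2-1}
\qquad\text{a.s.}
\end{equation}
A second classical law says how far back $W$ can come. A function $\phi$ is a
\emph{lower rate function} if almost surely $|W_t|\ge\phi(t)$ for all large $t$.
Dvoretzky and Erd\H{o}s \cite{DE} proved that, for $d\ge3$ and nonincreasing $h$, the
function $\sqrt t\,h(t)$ fails to be a lower rate function exactly when
\begin{equation}\label{eq-DE}
\int^\infty h(t)^{d-2}\,\frac{dt}{t}=\infty .
\end{equation}
Together with Khintchine's law for the limsup, these results describe the escape rate of $W$.

How much of this description is determined by the volume of balls? For the limsup there is a
satisfactory answer. After the work of Grigor'yan \cite{Gri-escape}, Hsu and Qin \cite{HQ}
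found an upper rate function on every complete manifold that satisfies Grigor'yan's test for
conservativeness. Huang and Shiozawa \cite{HS} obtained the same formula on weighted graphs.
(For the conservativeness test itself on graphs see \cite{Folz}, \cite{HKS}, \cite{GHHS}.)
Under polynomial growth the resulting rate is $\sqrt{t\log t}$, and it is attained
(\cite{BP}, \cite{GK-HL}). So Khintchine's law is not a consequence of volume growth.

The known liminf results need much more information. Lower rate functions were constructed
from curvature bounds, Faber--Krahn inequalities or heat kernel upper bounds in \cite{GK},
\cite{Gri-escape} and \cite{Shi}. Tests of the form \eqref{eq-DE} were derived from two-sided
heat kernel estimates in \cite{BSC} and \cite{SW}. Laws of Chung type were proved under
two-sided heat kernel estimates in \cite{KKW}, and under uniform control of exit times in
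\cite{CKL}. We know of two related results that assume only polynomial growth. Ganguly, Lee and
Peres \cite{GLP} showed that the walk on a stationary random graph is at most diffusive, in mean
square, along a sequence of times. Carron, Chen and Xiong \cite{CCX} showed that on a manifold
with growth exponent $d$ the Dirichlet eigenvalues of the Laplacian on balls satisfy
$\liminf r^2\lambda_1(B(r))\le j_{d/2-1}^2$.

An upper bound on volume cannot produce a lower rate function, since it does not exclude
recurrence. The most it can do is to force the process to be slow, or to come back, infinitely
often. We prove that it does both, with sharp rates.

\subsection{Main results}
We work in two settings at once.
\begin{enumerate}
\item[(G)] $(V,w,\mu)$ is an infinite, connected, locally finite weighted graph, with symmetric
edge weight $w$ and positive vertex weight $\mu$. With $q_{xy}=w(x,y)/\mu(x)$, put
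\[Lf(x)=\sum_y q_{xy}(f(y)-f(x)),\qquad \Gamma(f)(x)=\sum_y q_{xy}(f(y)-f(x))^2 .\]
\item[(M)] $V$ is a complete, connected, noncompact Riemannian manifold with volume $\mu$.
Put $L=\frac12\Delta$ and $\Gamma(f)=|\nabla f|^2$.
\end{enumerate}
Let $(X_t)_{t\ge0}$ be the minimal process generated by $L$. Fix a reference point $\bar x$.

\begin{defi}
A function $\rho:V\to[0,\infty)$ with $\rho(\bar x)=0$ is \emph{adapted} if the balls
$B(r)=\{\rho<r\}$ are relatively compact and
\begin{itemize}
\item in case (G), $\Gamma(\rho)\le1$ and $|\rho(x)-\rho(y)|\le1$ for all neighbors $x,y$;
\item in case (M), $\rho$ is $1$-Lipschitz.
\end{itemize}
We fix an adapted function and write $v(r)=\mu(B(r))$.
\end{defi}

The main examples are the geodesic distance from $\bar x$, and the distance from $\bar x$ in
an adapted path metric with finite balls, as in \cite{HS}. For the simple random walk
($\mu=\deg$) one can take the graph distance. All statements below hold for every starting point.

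\begin{thm}\label{thm-chung}
Let $d>0$ be a real number and assume that
\[\liminf_{r\to\infty}\frac{\log v(r)}{\log r}\le d .\]
Then, almost surely,
\[\liminf_{t\to\infty}\sqrt{\frac{2\log\log t}{t}}\,\sup_{s\le t}\rho(X_s)\le j_{d/2-1}.\]
\end{thm}

By \eqref{eq-chung}, equality holds on $\RR^d$. Thus, in contrast to Khintchine's law, the
upper bound in Chung's law is a consequence of volume growth, constant included.

\begin{thm}\label{thm-DE}
Let $d>2$ and assume that $v(r)\le Cr^d$ for $r\ge1$. Let $h:[1,\infty)\to(0,1/2]$ be
nonincreasing, and let $\phi(t)=\sqrt t\,h(t)$ be nondecreasing and unbounded. If
\begin{equation}\label{eq-test}
\int^\infty\frac{h(t)^{d-2}}{\log(1/h(t))}\,\frac{dt}{t}=\infty,
\end{equation}
then $\liminf_{t\to\infty}\rho(X_t)/\phi(t)=0$ almost surely.
\end{thm}

Writing $\log_3=\log\log\log$ and taking $h(t)^{d-2}=1/(\log t\,\log_3t)$ for large $t$, we get:

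\begin{cor}\label{cor-DE}
If $d>2$ and $v(r)\le Cr^d$ for $r\ge1$, then almost surely
\[\liminf_{t\to\infty}\frac{(\log t\,\log_3t)^{1/(d-2)}}{\sqrt t}\,\rho(X_t)=0 .\]
\end{cor}

\begin{rem}\label{rem-sharp}
The power of $\log t$ is the Euclidean one. One might expect \eqref{eq-DE} to suffice in
Theorem \ref{thm-DE}, but it does not. For every $d>2$, Example \ref{eg-bd} gives a birth and
death chain with $v(r)\le Cr^d$ which has the lower rate function
\[c\,\sqrt t\,(\log t)^{-1/(d-2)}(\log_3t)^{-(d+2)/(2d-4)} .\]
So Corollary \ref{cor-DE} is optimal except for the power of $\log_3t$, which we do not
determine. In particular, among spaces of growth at most $r^d$, Euclidean space is extremal
for Chung's law but not for lower rate functions.
\end{rem}

Our last theorem allows any volume growth, even explosion. The capacity $\capa$ is recalled in
Section \ref{sect-settings}.

\begin{thm}\label{thm-carleman}
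Let $R_1\ge1$ and $R_{n+1}\ge R_n+3$. Assume that
\begin{equation}\label{eq-carleman}
\sum_{n}\capa(B(R_n+1))^{-1/n}=\infty .
\end{equation}
This holds in particular if
\begin{equation}\label{eq-carleman-vol}
\sum_n\Big(\int_{6R_n}^\infty\frac{r\,dr}{v(r)}\Big)^{1/n}=\infty .
\end{equation}
Then almost surely there are infinitely many $n$ such that the process visits $B(R_n+1)$ after
it has left $B(R_{n+1})$.
\end{thm}

The condition $\int^\infty r\,dr/v(r)=\infty$ is the classical volume test for recurrence
(see \cite{Gri-survey}). Theorem \ref{thm-carleman} tells what is left of recurrence when this
integral converges. On $\RR^d$ and for regular sequences $(R_n)$, the condition is also
necessary (Example \ref{eg-returns}).

\subsection{Idea and approach}
The usual proofs bound the probability of being slow, or of returning, from below at every
scale and from every point. Under a volume bound no such estimate holds at any given scale.
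We therefore argue by contradiction, and show that the failure of these events on most scales
makes the volume grow too fast.

For Theorem \ref{thm-chung}, a small eigenvalue of a ball is not enough, because the
eigenfunction may live where the process never goes. If the theorem fails, we find open sets
$U_k$ with large eigenvalues, in which the process stays on almost all scales with a probability
that is not too small. The probabilities $g_k$ of staying in these sets increase with $k$, and the
measures $g_k^2\mu\le\mu$ inherit the eigenvalue bounds for radial functions. We then apply to
this increasing family of measures the monotone quantity which Carron, Chen and Xiong \cite{CCX}
used for the Riemannian volume.

For Theorems \ref{thm-DE} and \ref{thm-carleman}, we reverse the path from a last exit time,
as in the classical work of Nagasawa \cite{Nag} and Chung \cite{Chung-eq}. The reversed path does
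return to all the smaller balls, and it is a copy of the original process up to a factor given
by the capacity. This bounds the \emph{product} of the return probabilities along the path
from below. The inequality of arithmetic and geometric means turns this into a bound for their
sum. In Theorem \ref{thm-DE} the returns must also happen late, so we have to skip the scales
that are crossed too fast. The forward and backward martingales of Lyons and Zheng \cite{LZ} show
that each skipped scale uses up a large amount of capacity, which pays for the skipping.

Section \ref{sect-settings} collects standard facts. The time reversal estimates are proved in
Section \ref{sect-reversal} and the three theorems in Section \ref{sect-proof}.
Section \ref{sect-examples} contains examples. The letters $c$ and $C$ stand for positive
constants whose values may change, and $f\asymp g$ means $cg\le f\le Cg$.

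\section{Settings}\label{sect-settings}
General references for this section are \cite{FOT} and \cite{Gri-survey}.

\subsection{Analytic side}
The Dirichlet form of $X$ is $\eee(f,f)=\frac12\int\Gamma(f)\,d\mu$, and $P_t$ is its semigroup.
For a relatively compact open set $U$, let $\tau_U$ be the first exit time, $P^U_t$ the semigroup
killed at $\tau_U$, $p_t^U$ its kernel, and $\lambda_1(U)$ the bottom of the Dirichlet spectrum
of $-L$ in $U$. By symmetry and interpolation,
\begin{equation}\label{eq-schur}
e^{-t\lambda_1(U)}=\|P_t^U\|_{2\to2}\le\sup_x\PP_x(\tau_U>t).
\end{equation}
The capacity $\capa(U)$ is the infimum of $\eee(f,f)$ over compactly supported functions $f$,
Lipschitz in case (M), with $f\ge1$ on $U$. The next bound is classical.

\begin{lem}\label{lem-cap}
For $R\ge1$ we have $\capa(B(R))^{-1}\ge c\int_{3R}^\infty r\,dr/v(r)$, with an absolute constant $c$.
\end{lem}
\begin{proof}
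Let $s_i=4^iR$ and $\chi_i=1\wedge(2-\rho/s_i)_+$ for $i\ge0$. These functions equal $1$ on $B(R)$,
are orthogonal for $\eee$, and satisfy $\eee(\chi_i,\chi_i)\le v(3s_i)/(2s_i^2)$. Optimizing over
their convex combinations gives $\capa(B(R))^{-1}\ge\sum_i2s_i^2/v(3s_i)$. This sum dominates a
constant multiple of the integral.
\end{proof}
In particular, \eqref{eq-carleman-vol} implies \eqref{eq-carleman}.

\subsection{Probabilistic side}
Let $\zeta$ be the lifetime, $(\ff_t)$ the usual filtration and $\theta_t$ the shift. Put
\[\tau(r)=\tau_{B(r)},\quad H(r)=\inf\{t\ge0:X_t\in B(r)\},\quad
\Lambda(r)=\sup\{t\ge0:X_t\in B(r)\},\]
with $\sup\emptyset=0$. We write $\PP$ and $\EE$, without a subscript, for the process whose initial
law is the normalized restriction of $\mu$ to $B(1)$. We use the following facts.

\begin{enumerate}
\item[(P1)] If $\int^\infty r\,dr/\log(e\vee v(r))=\infty$, then $\zeta=\infty$ a.s. See
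\cite[Theorem 9.1]{Gri-survey} for (M). For (G), apply \cite[Theorem 1.1]{HKS} to the pseudo metric
$|\rho(x)-\rho(y)|$. This covers the hypotheses of Theorems \ref{thm-chung} and \ref{thm-DE}.
\item[(P2)] If an event $A$ is invariant under the shift by every $\tau_U$, then $x\mapsto\PP_x(A)$
is harmonic, so it is positive everywhere or nowhere. The conclusions of our three theorems
are invariant events. Hence it suffices to prove them under $\PP$.
\item[(P3)] Either $X$ is recurrent and visits $B(1)$ at arbitrarily large times, or $X$ is transient.
In the transient case $\Lambda(r)<\zeta$ a.s., and the expected time spent in $B(1)$ is bounded
uniformly in the starting point. Moreover, $e_r(x)=\PP_x(\Lambda(r)>0)$ is then the Green potential
of a measure of mass at most $\capa(B(r))$. Consequently
\begin{equation}\label{eq-equil}
\int\PP_x(0<\Lambda(r)\le t)\,\mu(dx)=\int(e_r-P_te_r)\,d\mu\le t\capa(B(r)).
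\end{equation}
\item[(P4)] Under $\int\PP_x\,\mu(dx)$ and on $\{u<\zeta\}$, the path $X_{[0,u]}$ and its reversal
$(X_{(u-t)-})_{0\le t\le u}$ have the same law. Here $X_{0-}=X_0$.
\end{enumerate}

\begin{lem}\label{lem-doob}
Let $E$ be an event and let $\pi>0$ satisfy $\pi\ge\PP(E)$. There is a random variable $\xi\ge1$
with $\EE\log\xi\le1$ such that, almost surely, $\PP(E\mid\ff_t)\le\xi\pi$ for all rational $t\ge0$.
\end{lem}
\begin{proof}
Take $\xi=1\vee\sup_t\PP(E\mid\ff_t)/\pi$. Doob's inequality gives $\PP(\xi>e^s)\le e^{-s}$ for $s>0$.
\end{proof}

\section{Time reversal from last exits}\label{sect-reversal}
In this section $X$ is transient. For $r\ge1$ let $z(r)=X_{\Lambda(r)-}$. Under $\PP$ we have
$r-1\le\rho(z(r))\le r$. For $1\le r<s$, consider the finite path
\[\hat X^{s,r}=\big(X_{(\Lambda(s)-t)-}\big)_{0\le t\le\Lambda(s)-\Lambda(r)},\]
which runs backward from $z(s)$ to $z(r)$.

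\subsection{A product estimate}
\begin{prop}\label{prop-reversal}
Let $1\le s_0<\dots<s_N$ and $s\ge s_N+2$. Let $F_1,\dots,F_N$ be nonnegative measurable functionals
of finite paths such that
\[\EE_y\big[F_i(X_{[0,H(s_{i-1})]});\,H(s_{i-1})<\infty\big]\le1\qquad\text{for all }y\in V .\]
Then
\[\EE\prod_{i=1}^NF_i(\hat X^{s_i,s_{i-1}})\le C_*\capa(B(s)),\]
where $C_*$ does not depend on $N$, the radii or the functionals.
\end{prop}
\begin{proof}
For a finite path $\omega$ that enters $B(s_0)$, put
$\Phi(\omega)=\prod_iF_i(\omega_{[H(s_i),H(s_{i-1})]})$, with the entrance times computed along $\omega$.
For other paths put $\Phi=0$. Let $\hat X^u$ be the reversal of $X_{[0,u]}$. If $\Lambda(s_N)<u<\zeta$,
then $\hat X^u$ enters $B(s_i)$ at time $u-\Lambda(s_i)$. Hence $\Phi(\hat X^u)$ equals the product
$\Pi$ in the statement. Therefore, for $\e>0$,
\[\Pi\,\one_{\{\Lambda(s)-\Lambda(s_N)>\e\}}\le\frac1\e\int_0^\zeta\Phi(\hat X^u)\,
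\one_{\{0<\Lambda(s)\circ\theta_u\le\e\}}\,du .\]
Put $f(y)=\e^{-1}\PP_y(0<\Lambda(s)\le\e)$. By the Markov property at time $u$ and (P4), the
expectation of the right hand side is
\[\frac1{v(1)}\int f(y)\,\EE_y\Big[\int_0^\zeta\Phi(X_{[0,u]})\one_{B(1)}(X_u)\,du\Big]\mu(dy).\]
Only times $u\ge H(s_0)$ contribute. Apply the strong Markov property at
$H(s_0),H(s_1),\dots,H(s_N)$, in this order. By (P3) and the assumption on the $F_i$, the inner
expectation is bounded by a constant. By \eqref{eq-equil}, $\int f\,d\mu\le\capa(B(s))$.
Finally, $X_{\Lambda(s_N)}$ lies in the open set $B(s)$, so $\Lambda(s)>\Lambda(s_N)$ a.s.
Let $\e\downarrow0$.
\end{proof}

We shall apply this to functionals of the form $\one_E(\omega)/\PP_{\omega_0}(E)$, with the
conventions $1/0=\infty$ and $0/0=0$.

\subsection{Fast scales}
Assume now also that $\zeta=\infty$ a.s. In case (G) let $\tilde\rho=\rho$. In case (M) choose a smooth
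$\tilde\rho$ with $|\tilde\rho-\rho|\le1$ and $|\nabla\tilde\rho|\le2$ (see \cite{GW}). For a finite path
$\omega=(\omega_t)_{t\le u}$ put
\[m(\omega)=\tilde\rho(\omega_u)-\tilde\rho(\omega_0)-\int_0^uL\tilde\rho(\omega_t)\,dt .\]
Then $M_t=m(X_{[0,t]})$ is a martingale with jumps of size at most $1$ and $d\langle M\rangle_t\le4\,dt$.

Fix $\e\in(0,1)$. We call an integer $k\ge4$ \emph{fast} if $\Lambda(e^k)\le\e e^{2k}$, and
\emph{slow} otherwise. Let $\mathcal B_k$ be the set of paths $\omega$ of duration at most $\e e^{2k}$
with $|m(\omega)|\ge e^k/2$. Define
\[\eta_k=\inf\{t:|M_t|\ge e^k/4\},\qquad \sF_k=\{\eta_k\le\e e^{2k}\},\qquad
\sB_k=\{\hat X^{e^k,e^{k-1}}\in\mathcal B_k\}.\]

\begin{lem}\label{lem-fast}
The following assertions hold.
\begin{enumerate}
\item If $k$ is fast, then $\sF_k$ or $\sB_k$ occurs.
\item For every $y$, $\PP_y(H(e^{k-1})<\infty,\ X_{[0,H(e^{k-1})]}\in\mathcal B_k)\le256\e$.
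\item For every finite set $S$ of integers $k\ge4$, $\PP(\bigcap_{k\in S}\sF_k)\le(256\e)^{|S|}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The integral term in $m$ is unchanged by reversal, so
\[M_{\Lambda(e^k)-}-M_{\Lambda(e^{k-1})-}-m(\hat X^{e^k,e^{k-1}})
=2\big(\tilde\rho(z(e^k))-\tilde\rho(z(e^{k-1}))\big)>e^k .\]
If $k$ is fast and $\sB_k$ fails, then $|m(\hat X^{e^k,e^{k-1}})|<e^k/2$. Hence $|M_t|>e^k/4$ for some
$t<\Lambda(e^k)$, and $\sF_k$ occurs.

(2) By Kolmogorov's inequality, $\PP_y(\sup_{t\le\e e^{2k}}|M_t|\ge e^k/2)\le16\e$.

(3) We have $|M_{\eta_{k-1}}|\le e^{k-1}/4+1$. So on $\sF_k$ the martingale moves by at least $e^k/8$
within time $\e e^{2k}$ after $\eta_{k-1}$. Kolmogorov's inequality gives
$\PP(\sF_k\mid\ff_{\eta_{k-1}})\le256\e$. It remains to note that $\sF_i\in\ff_{\eta_{k-1}}$ for $i<k$.
\end{proof}

\section{Proof of the main theorems}\label{sect-proof}
Theorem \ref{thm-chung} is proved in the first two subsections, which do not use
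Section \ref{sect-reversal}. We then prove Theorem \ref{thm-carleman}, and refine its proof to obtain
Theorem \ref{thm-DE}.

\subsection{Design of the domains}
Since $d\mapsto j_{d/2-1}$ is continuous, we may assume in Theorem \ref{thm-chung} that
\begin{equation}\label{eq-strict}
\liminf_{r\to\infty}\frac{\log v(r)}{\log r}<d .
\end{equation}
Put $j=j_{d/2-1}$. It suffices to prove that
\begin{equation}\label{eq-exit-form}
\limsup_{r\to\infty}\frac{\tau(r)}{r^2\log\log r}\ge\frac2{j^2}\qquad\PP\text{-a.s.}
\end{equation}
Indeed, if $\tau(r)>t=ar^2\log\log r$, then $\sup_{s\le t}\rho(X_s)\le r$, and
$r\sqrt{2\log\log t/t}\to\sqrt{2/a}$ as $r\to\infty$.

Suppose that \eqref{eq-exit-form} fails. Then, for some $0<a<2/j^2$, the limsup is smaller than $a$ with
positive probability. Choose $\delta\in(0,1/2)$ so small that
\begin{equation}\label{eq-gamma}
\gamma:=\frac{2(1-2\delta)e^{-4\delta}}{(1+\delta)a}>j^2 .
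\end{equation}
Put $r_k=e^{\delta k}$, $\tau_k=\tau(r_k)$ and $T_k=ar_k^2\log k$. For some $k_0\ge2$ the event
\[A=\{\tau_k\le T_k\text{ for all }k\ge k_0\}\]
has positive probability. Put $\beta=\PP(A)/2$ and $k'=k-\lfloor k^{\delta/2}\rfloor$. The function
$u_k(x)=\PP_x(\tau_k>T_k)$ is continuous in $B(r_k)$, so the sets
\[D_k=\{x\in B(r_k):u_k(x)<k^{\delta-1}\},\qquad D_k^*=\{x\in B(r_k):u_k(x)<1-\beta\}\]
are open. Define
\[U_k=D_k\cup D^*_{k'}\subseteq B(r_k),\qquad \cc_k=\{X_t\in U_k\text{ for all }t<\tau_k\}.\]
Below, $k_1$ is a fixed integer, large enough for each of the finitely many requirements that
arise. In particular $k'\ge k_0$ for $k\ge k_1$.

\begin{lem}\label{lem-eigen}
For $k\ge k_1$ and $r\ge r_{k-2}$ we have $2r^2\lambda_1(U_k)\ge\gamma$.
\end{lem}
\begin{proof}
Let $\eta$ be the exit time from $D^*_{k'}$. Then $\PP_x(\eta>T_{k'})\le1-\beta$ for all $x$. Since
$T_k/T_{k'}\ge e^{2\delta(k-k')}$, the Markov property gives, for large $k$,
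\[\PP_x(\eta>\delta T_k)\le(1-\beta)^{\lfloor\delta T_k/T_{k'}\rfloor}\le k^{\delta-1}.\]
If $\eta\le\delta T_k$ and $\tau_{U_k}>(1+\delta)T_k$, then $X_\eta\in D_k$, and the process stays in
$B(r_k)$ for a further time $T_k$. Hence
\[\sup_x\PP_x(\tau_{U_k}>(1+\delta)T_k)\le2k^{\delta-1}\le k^{2\delta-1}.\]
By \eqref{eq-schur}, $\lambda_1(U_k)\ge(1-2\delta)/((1+\delta)ar_k^2)$. Now use $r^2\ge e^{-4\delta}r_k^2$.
\end{proof}

\begin{lem}\label{lem-scales}
For every large $K$ there is a nonrandom set $S\subseteq\{k_1,\dots,K\}$ such that, as $K\to\infty$,
\[|S|=K-o(K),\qquad \PP\Big(\bigcap_{k\in S}\cc_k\Big)\ge e^{-o(K)} .\]
\end{lem}
\begin{proof}
Let $Z_t$ be the right continuous version of $\PP(A\mid\ff_t)$, and let $A'=A\cap\{\inf_tZ_t>\beta\}$.
By optional stopping $\PP(A\setminus A')\le\beta$, so $\PP(A')\ge\beta$. If $k\ge k_0$ and the process
leaves $D_k^*$ at a time $\eta<\tau_k$, then $Z_\eta\le1-u_k(X_\eta)\le\beta$. Thus, almost surely on $A'$,
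\begin{equation}\label{eq-early}
X_t\in D^*_k\qquad\text{for all }k\ge k_0\text{ and }t<\tau_k .
\end{equation}

Let $N=\inf\{k\ge k_0:\tau_k>T_k\}$, so that $A=\{N=\infty\}$. For $k\ge k_1$ put
\[\sigma_k=\inf\{t\ge\tau_{k'}:X_t\notin D_k\},\qquad E_k=\{N>k',\ \sigma_k<\tau_k\}\in\ff_{\sigma_k}.\]
Given $E_k$, the strong Markov property shows that $\tau_k>T_k$ with probability at least $k^{\delta-1}$,
and in that case $k'<N\le k$. Hence $\PP(E_k)\le k^{1-\delta}\PP(k'<N\le k)$. A given value of $N$
satisfies $k'<N\le k$ for at most $K^{\delta/2}$ indices $k\le K$. Therefore
\[\sum_{k=k_1}^K\PP(E_k)\le K^{1-\delta/2}.\]
By Markov's inequality, for large $K$, with probability at least $\beta/2$ the event $A'$ occurs and
at most $K^{1-\delta/4}$ of the events $E_{k_1},\dots,E_K$ occur. By \eqref{eq-early} for $k'$, we have
$A'\setminus E_k\subseteq\cc_k$ up to a null set. There are at most $(K+1)^{K^{1-\delta/4}}=e^{o(K)}$
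possibilities for the set of indices $k$ for which $E_k$ occurs. Let $S$ be the complement of the
most likely one.
\end{proof}

\subsection{Growth of the weighted volume}
Fix $K$ and $S$ as in Lemma \ref{lem-scales}. For $k_1\le k\le K+1$ put
\[g_k(x)=\PP_x\Big(\bigcap_{i\in S,\ i\ge k}\cc_i\Big).\]
Then $0\le g_k\le g_{k+1}\le1$.

\begin{lem}\label{lem-cacc}
Let $k\in S$, and let $f$ vanish outside $B(r_k-2)$ and be Lipschitz in case {\rm(M)}. Then
\[2\lambda_1(U_k)\int f^2g_k^2\,d\mu\le\int\Gamma(f)g_k^2\,d\mu .\]
\end{lem}
\begin{proof}
Write $g=g_k$ and $\Omega=\bigcap_{i\in S,\,i\ge k}U_i$. This is an open subset of $U_k$, and $g=0$ on
$B(r_k)\setminus\Omega$. Hence $fg\in L^2(\Omega)$. On the event that defines $g$ we have $\tau_\Omega=\tau_k$.
So, by the Markov property,
\[g(x)-P^\Omega_tg(x)\le\PP_x(\tau_k\le t).\]
The right hand side is $o(t)$ as $t\downarrow0$, uniformly on $B(r_k-2)$. In case (G) this holds
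because at least two jumps are needed. By the spectral theorem and the symmetry of $p_t^\Omega$,
\begin{align*}
(1-e^{-t\lambda_1(U_k)})\int f^2g^2\,d\mu&\le\int fg\,\big(fg-P_t^\Omega(fg)\big)\,d\mu\\
&=\int f^2g\,(g-P_t^\Omega g)\,d\mu\\
&\quad+\frac12\iint(f(x)-f(y))^2g(x)g(y)p_t^\Omega(x,y)\,\mu(dx)\mu(dy).
\end{align*}
Using $2g(x)g(y)\le g(x)^2+g(y)^2$, we bound this by
\[o(t)+\frac12\int_\Omega g(x)^2\,\EE_x\big[(f(X_t)-f(x))^2;\,t<\tau_k\big]\,\mu(dx).\]
The last expectation, divided by $t$, is bounded on $\Omega$. Its limsup as $t\downarrow0$ is at most
$\Gamma(f)(x)$, for every $x$ in case (G) and at every point of differentiability of $f$ in case (M).
Divide by $t$ and let $t\downarrow0$.
\end{proof}

Let $\p(s)=s^{1-d/2}J_{d/2-1}(js)$ on $[0,1]$. It is smooth, positive on $[0,1)$, and satisfies
\[(s^{d-1}\p')'=-j^2s^{d-1}\p,\qquad \p(1)=0 .\]
Hence $-\p'(s)/s=j^2\int_0^1\p(su)u^{d-1}du$. It follows that $\p$ and $-\p'(s)/s$ are decreasing, and
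that $\p'(1)<0$. Following \cite{CCX}, we use the function $\kappa(s)=-\p(s)\p'(s)/s$. We set $\p$, $\p'$
and $\kappa$ equal to $0$ on $[1,\infty)$. Then $\kappa$ is Lipschitz, nonincreasing and positive on
$[0,1)$. Differentiating $s^d\kappa=-s^{d-1}\p\p'$ gives
\begin{equation}\label{eq-kappa}
-s\kappa'(s)-d\,\kappa(s)=\p'(s)^2-j^2\p(s)^2\qquad(s\ne1).
\end{equation}

To make up for the missing chain rule on graphs, we smear the values of $\rho$. In case (M) let
$\nu_x$ be the unit mass at $\rho(x)$. In case (G) let $\nu_x$ be the probability measure that spreads the
mass $q_{xy}(\rho(x)-\rho(y))^2$ uniformly between $\rho(x)$ and $\rho(y)$ for each neighbor $y$, and puts
the remaining mass $1-\Gamma(\rho)(x)$ at $\rho(x)$. In both cases $\nu_x$ is carried by
$[\rho(x)-1,\rho(x)+1]$. For $f=\p(\rho/r)$, Jensen's inequality and the Lipschitz continuity of $\p^2$
give, for $\mu$-almost every $x$,
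\begin{equation}\label{eq-smear}
r^2\Gamma(f)(x)\le\int\p'(s/r)^2\nu_x(ds),\qquad
f(x)^2\ge\int\p(s/r)^2\nu_x(ds)-\frac Cr\,\nu_x([0,r)).
\end{equation}
Define
\[\mathfrak m_k=\int\nu_x\,g_k(x)^2\mu(dx),\qquad W_k(r)=\int\kappa(s/r)\,\mathfrak m_k(ds).\]
The function $W_k(r)$ is nondecreasing in both $k$ and $r$.

\begin{lem}\label{lem-growth}
If $k\in S$, then $W_k(r_{k-1})\ge e^{d\delta}W_k(r_{k-2})$.
\end{lem}
\begin{proof}
Let $r_{k-2}\le r\le r_{k-1}$. Since $k_1$ is large, $r\le r_k-2$. Lemmas \ref{lem-eigen} and
\ref{lem-cacc} and \eqref{eq-smear} yield
\[\int\p'(s/r)^2\,\mathfrak m_k(ds)\ge\gamma\int\p(s/r)^2\,\mathfrak m_k(ds)-\frac Cr\,\mathfrak m_k([0,r)).\]
On $[0,1)$ we have $\p^2+\p'^2\ge c$. Since $\gamma>j^2$ and $k_1$ is large, the last term can be
absorbed, and
\[\int\big(\p'(s/r)^2-j^2\p(s/r)^2\big)\,\mathfrak m_k(ds)\ge0 .\]
The function $W_k$ is locally Lipschitz. By \eqref{eq-kappa}, $rW_k'(r)\ge d\,W_k(r)$ for almost every $r$ in
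the interval. Integrate this inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-chung}]
The sequence $w_k=W_k(r_{k-2})$ is nondecreasing, and $w_{k+1}\ge e^{d\delta}w_k$ for $k\in S$. We may assume
$r_{k_1-2}\ge4$. By the Cauchy--Schwarz inequality and Lemma \ref{lem-scales},
\[w_{k_1}\ge\kappa(1/2)\int_{B(1)}g_{k_1}^2\,d\mu\ge\kappa(1/2)\,v(1)\,\PP\Big(\bigcap_{k\in S}\cc_k\Big)^2
\ge e^{-o(K)} .\]
On the other hand, $w_{K+1}\le\kappa(0)v(r_{K-1}+1)\le\kappa(0)v(r_K)$. Hence
\[v(r_K)\ge e^{d\delta|S|-o(K)}=r_K^{d-o(1)}\]
as $K\to\infty$ through all integers. This contradicts \eqref{eq-strict}.
\end{proof}

\subsection{Returns to balls}
\begin{proof}[Proof of Theorem \ref{thm-carleman}]
The recurrent case is trivial, so let $X$ be transient. Write $\tau_n=\tau(R_n)$, $s_n=R_n+1$ and
$z_n=z(s_n)$. Suppose that the conclusion fails. For a suitable $n_0$, the stopping time
\[\varsigma=\inf\{t:\ t\ge\tau_{n+1}\text{ and }X_t\in B(s_n)\text{ for some }n\ge n_0\}\]
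is then infinite on an event $A$ with $\PP(A)>0$. For $n\ge n_0$ put
\begin{gather*}
E_n=\{\tau_{n+1}\le\varsigma<\tau_{n+2}\},\qquad \pi_n=\PP(E_n)+n^{-2},\\
q_n(y)=\PP_y(H(s_n)<\tau_{n+2}).
\end{gather*}
The events $E_n$ are disjoint, so $\sum\pi_n<\infty$. Let $\xi_n$ be given by Lemma \ref{lem-doob} for
$E_n$ and $\pi_n$.

On $\{\tau_{n+1}\le t<\tau_{n+2},\ \varsigma>t\}$, the Markov property gives
$\PP(E_n\mid\ff_t)\ge q_n(X_t)$. On $A$ we have $\tau_{n+1}<\Lambda(s_{n+1})\le\tau_{n+2}$. Let $t$ increase to
$\Lambda(s_{n+1})$ through rationals. Since $q_n$ is harmonic, hence continuous, near $z_{n+1}$, we obtain
\begin{equation}\label{eq-forward}
q_n(z_{n+1})\le\xi_n\pi_n\qquad\text{a.s. on }A .
\end{equation}

Let $F_n(\omega)$ be the indicator that $\omega$ stays in $B(R_{n+2})$, divided by $q_n(\omega_0)$. On $A$, the
path $\hat X^{s_{n+1},s_n}$ does stay in $B(R_{n+2})$. Proposition \ref{prop-reversal} therefore gives
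\begin{equation}\label{eq-backward}
\EE\Big[\prod_{n=n_0}^N\frac1{q_n(z_{n+1})};\,A\Big]\le C_*\capa(B(s_{N+2})).
\end{equation}
By Markov's inequality, $\sum_{n=n_0}^N\log\xi_n\le2N/\PP(A)$ on a part of $A$ of probability at least
$\PP(A)/2$. Combining this with \eqref{eq-forward} and \eqref{eq-backward}, we find
\[\capa(B(s_{N+2}))^{-1}\le C^N\prod_{n=n_0}^N\pi_n\qquad(N\ge n_0).\]
Put $a_i=1$ for $i<n_0+2$ and $a_i=\pi_{i-2}$ otherwise. Carleman's inequality
\cite[Theorem 334]{HLP} states that $\sum_N(a_1\cdots a_N)^{1/N}\le e\sum_ia_i$. Hence
$\sum_N\capa(B(s_N))^{-1/N}<\infty$, which contradicts \eqref{eq-carleman}.
\end{proof}

\subsection{Late returns}
\begin{proof}[Proof of Theorem \ref{thm-DE}]
As $\phi(t)\to\infty$, we may assume that $X$ is transient. Put $\a=d-2$. By Lemma \ref{lem-cap},
$\capa(B(r))\le Cr^\a$ for $r\ge1$.

Suppose that the conclusion fails. Multiplying $h$ by a small constant does not affect the
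hypotheses. So we may assume that, for some $t_0\ge1$, the stopping time
\[\varsigma=\inf\{t\ge t_0:\rho(X_t)<\phi(t)\}\]
is infinite on an event $A$ with $\PP(A)>0$. Define $\e$ by
\begin{equation}\label{eq-eps}
36\cdot256\,\e\,e^\a=e^{-1},
\end{equation}
and use it in the definition of fast scales. Fix $k_0\ge4$ with $\e e^{2k_0}\ge t_0$. For an integer $K$ put
\[\ell=\ell(K)=\Big\lceil\log\frac1{\sqrt\e\,h(e^{3K})}\Big\rceil .\]
We shall prove that, for all large $K$ with $\ell\le\sqrt K$,
\begin{equation}\label{eq-goal}
\frac{e^{-\a\ell}}\ell\le\frac C{K^2}\Big(1+\EE[\log\varsigma;\ \varsigma\le e^{3K}]\Big).
\end{equation}
Here and below the constants do not depend on $K$. The right hand side is summable in $K$, because
$x\sum_{K\ge x/3}K^{-2}$ is bounded for $x\ge0$. The integers $K$ with $\ell>\sqrt K$ contribute at most
$\sum e^{-\a\sqrt K}$ to the sum of the left hand side. So \eqref{eq-goal} implies
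$\sum_Ke^{-\a\ell(K)}/\ell(K)<\infty$. Since $e^{-\ell(K)}\asymp h(e^{3K})$ and $h$ is monotone, this
contradicts \eqref{eq-test}.

\smallskip
\emph{Step 1: upper bounds for the return probabilities.}
Consider the scales $k$ with $k_0+2\ell\le k\le K$. Write $\Lambda_k=\Lambda(e^k)$, $z_k=z(e^k)$, and
\[T_k=e^{2(k+\ell)},\qquad q_k(y)=\PP_y(H(e^{k-\ell})\le T_k),\qquad n(k)=\lfloor k/\ell\rfloor .\]
For $2\le n\le K/\ell$ put
\[I_n=[e^{2(n-1)\ell},e^{2(n+3)\ell}],\qquad \pi_n=\PP(\varsigma\in I_n)+K^{-2},\]
and let $\xi_n$ be given by Lemma \ref{lem-doob} for the event $\{\varsigma\in I_n\}$. For large $K$,
\[[\e e^{2k},2T_k]\subseteq I_{n(k)}\subseteq[1,e^{3K}].\]
By the choice of $\ell$ and the monotonicity of $h$,
\[\phi(\e e^{2k})\ge e^{k-\ell},\qquad\phi(T_k)\ge e^k .\]
The second inequality shows that $\Lambda_k\le T_k$ on $A$. The first shows that a visit to $B(e^{k-\ell})$ at a
time $t\ge\e e^{2k}$ forces $\varsigma\le t$. So, for $t\in[\e e^{2k},T_k]$, we have
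$\PP(\varsigma\in I_{n(k)}\mid\ff_t)\ge q_k(X_t)$ on $\{\varsigma>t\}$. The function $q_k$ is continuous near
$z_k$. Letting $t$ increase to $\Lambda_k$ through rationals, we get, almost surely on $A$,
\begin{equation}\label{eq-step1}
q_k(z_k)\le\xi_{n(k)}\pi_{n(k)}\qquad\text{for every slow }k .
\end{equation}

\emph{Step 2: a descent through the scales.}
We read a word $\mathbf w$ in the letters $\sT,\sF,\sB$ as a list of instructions, starting at the scale $K$.
The letter $\sT$ lowers the scale by $\ell$, and $\sF$ and $\sB$ lower it by $1$. We only consider nonempty
words in which every letter is read at a scale $k\ge k_0+2\ell$. Define
\[Y_{\mathbf w}=\prod_{\sT}\frac{\one_{\{\Lambda_k-\Lambda_{k-\ell}\le T_k\}}}{q_k(z_k)}
\prod_{\sB}\frac{\one_{\sB_k}}{256\e},\qquad
Y'_{\mathbf w}=\prod_{\sF}\frac{\one_{\sF_k}}{256\e},\]
where each product runs over the scales $k$ at which the indicated letter is read.
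Apply Proposition \ref{prop-reversal} to the radii visited by $\mathbf w$, with the constant functional $1$
for the letters $\sF$. Together with Lemma \ref{lem-fast}, this gives
\[\EE Y_{\mathbf w}\le C_*\capa(B(e^{K+1}))\le Ce^{\a K},\qquad \EE Y'_{\mathbf w}\le1 .\]
There are at most $3^p$ words of length $p$. Hence the nonnegative random variable
\[\Xi=\sum_{\mathbf w}6^{-|\mathbf w|}\big(e^{-\a K}Y_{\mathbf w}+Y'_{\mathbf w}\big)
+\frac\ell K\sum_{2\le n\le K/\ell}\log\xi_n\]
has expectation at most $C$. Since $\PP(A)>0$, there is a sample path in $A$ for which \eqref{eq-step1}
holds and $\Xi\le C/\PP(A)$. Fix such a path.

We associate a word $\mathbf w$ with this path. If the current scale $k$ is slow, write $\sT$. If it is fast,
write $\sF$ when $\sF_k$ occurs and $\sB$ otherwise. Stop when the scale drops below $k_0+2\ell$.
By Lemma \ref{lem-fast} (1) and the bound $\Lambda_k\le T_k$, all the indicators in $Y_{\mathbf w}$ and
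$Y'_{\mathbf w}$ equal $1$. Let $\mathbf w$ contain $N$ letters $\sT$ and $N'$ other letters. Then
\begin{equation}\label{eq-length}
K<N\ell+N'+k_0+2\ell .
\end{equation}
The bound on $\Xi$ gives $Y_{\mathbf w}Y'_{\mathbf w}\le C\,36^{N+N'}e^{\a K}$. By \eqref{eq-eps} and
\eqref{eq-length},
\begin{equation}\label{eq-step2}
1\le\prod_{\sT}\frac1{q_k(z_k)}\le C\,36^N(36\cdot256\e)^{N'}e^{\a K}\le C\,36^Ne^{\a\ell(N+2)}e^{-N'} .
\end{equation}
It follows that $N'\le C\ell(N+1)$. Then \eqref{eq-length} gives $K\le C\ell(N+1)$. As $\ell\le\sqrt K$ and $K$ is
large,
\begin{equation}\label{eq-N}
N\ge cK/\ell\ge c\ell .
\end{equation}

\emph{Step 3: summation.}
The scales at which $\sT$ is read are slow and at least $\ell$ apart. So the corresponding integers $n(k)$ are
distinct. By the bound on $\Xi$ and \eqref{eq-N}, $\prod_\sT\xi_{n(k)}\le e^{CK/\ell}\le C^N$. Also
$e^{2\a\ell}\le C^N$. Therefore \eqref{eq-step1} and \eqref{eq-step2} give
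\[\prod_\sT\pi_{n(k)}\ge(c\,e^{-\a\ell})^N .\]
By the inequality of arithmetic and geometric means and $N!\ge(N/e)^N$,
\[\sum_{2\le n\le K/\ell}n\ell\,\pi_n\ge\ell N\Big(N!\prod_\sT\pi_{n(k)}\Big)^{1/N}
\ge c\,\ell N^2e^{-\a\ell}\ge c\,\frac{K^2}\ell\,e^{-\a\ell}.\]
On the other hand, a point belongs to at most five of the intervals $I_n$, and $\log t\ge n\ell$ for
$t\in I_n$, $n\ge2$. So the left hand side is at most $1+5\,\EE[\log\varsigma;\ \varsigma\le e^{3K}]$.
This proves \eqref{eq-goal}.
\end{proof}

\begin{rem}
The volume bound entered this proof only through conservativeness and the estimate
$\capa(B(r))\le Cr^{d-2}$. Theorem \ref{thm-DE} therefore holds under these two assumptions.
\end{rem}

\section{Examples}\label{sect-examples}

\begin{eg}[Subgraphs of $\ZZ^d$]
Let $V\ni0$ be an infinite connected subgraph of $\ZZ^d$, with $\mu=1$ and arbitrary edge weights
$0<w\le1/2$. For the Euclidean norm we have $\Gamma(|\cdot|)(x)\le1+O(1/|x|)$. So, for each $\e\in(0,1)$, the
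function $(1-\e)(|x|-R)_+$ is adapted if $R$ is large. Theorem \ref{thm-chung} gives
\[\liminf_{t\to\infty}\sqrt{\frac{2\log\log t}t}\,\sup_{s\le t}|X_s|\le j_{d/2-1}\qquad\text{a.s.}\]
For the full lattice with $w=1/2$, equality holds by \eqref{eq-chung} and strong approximation \cite{KMT}.
Thus deleting or weakening edges never increases Chung's constant. This should be compared with the
subgraphs of Barlow and Perkins \cite{BP}, on which the simple random walk reaches distances of order
$\sqrt{t\log t}$.

Theorems \ref{thm-chung} and \ref{thm-DE} also apply to the simple random walk on any graph of polynomial
growth, with the graph distance and $\mu=\deg$. They hold in discrete time as well, since the number of
jumps up to time $t$ is asymptotic to $t$.
\end{eg}

\begin{eg}[Depth of returns]\label{eg-returns}
In each of the following cases, Theorem \ref{thm-carleman} shows that almost surely, for arbitrarily large
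$R$, the process visits $B(\psi(R))$ after leaving $B(R)$. The formulas for $R_n$ are meant for large $n$.
\begin{enumerate}
\item If $v(r)\le Cr^d$ with $d>2$, take $R_n=(n\log n)^{n/(d-2)}$. Then
$\psi(R)=CR(\log R)^{-1/(d-2)}$.
\item If $v(r)\le Cr^2(\log r)^b$ with $b>1$, take $\log R_n=(n\log n)^{n/(b-1)}$. Then
$\log\psi(R)=C\log R\,(\log\log R)^{-1/(b-1)}$.
\item If $v(r)\le Ce^{br}$ with $b>0$, use $\capa(B(r))\le v(r+2)$ and take $R_n=b^{-1}n\log n$. Then
$\psi(R)=R-(b^{-1}-o(1))\log R$.
\end{enumerate}
To see that the test is sharp, let $V=\RR^d$ with $d\ge3$, and let $R_{n+1}/R_n$ be nondecreasing. Then
$R_n/R_{n+1}\le(R_1/R_n)^{1/n}$. If the series in \eqref{eq-carleman} or \eqref{eq-carleman-vol} converges,
then $\sum R_n^{-(d-2)/n}<\infty$, and hence $\sum((R_n+1)/R_{n+1})^{d-2}<\infty$. The terms of the last series
are the return probabilities, so only finitely many returns occur.
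\end{eg}

\begin{eg}[A birth and death chain]\label{eg-bd}
We construct the chain announced in Remark \ref{rem-sharp}. Let $d>2$ and $\a=d-2$. For $n\ge16$, let
$\Theta_n$ be the least integer with
\[2^{\Theta_n}\ge n\log n\,(\log\log n)^2 ,\]
and put
\[k_n=\Theta_{16}+\dots+\Theta_n,\qquad A_n=n^{2d/\a^2}\,2^{k_n/\a},\qquad k_{15}=0 .\]
Then $A_n/A_{n-1}\asymp2^{\Theta_n/\a}\le Cn^{2/\a}$ and $\log A_n\asymp n\log n$.

Cut the edges of $\ZZ_+$ into consecutive cells $(n,i)$, $1\le i\le\Theta_n$, in lexicographic order. The cell
$(n,i)$ consists of $a_{n,i}=\lceil A_n/\sqrt i\rceil$ edges, each of weight $2^{k_{n-1}+i}a_{n,i}$. Let
$\mu(x)=\sum_yw(x,y)$. The chain jumps at rate one, and $\rho(x)=x$ is adapted. Let $x_{n,i}$ be the right
end of the cell $(n,i)$, and let $x_n=x_{n,\Theta_n}$. We call $(x_{n-1},x_n]$ the $n$-th block. Note that
$x_{n,i}\ge A_n\sqrt i$, and that the resistance from $x_{n,i}$ to infinity is $2^{-k_{n-1}-i}$.

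\emph{Volume.} For $x_{n-1}<r\le x_n$,
\[v(r)\le C2^{k_n}A_n^2=Cn^{-2d/\a}A_n^d\le CA_{n-1}^d\le Cr^d .\]

\emph{Time spent in a block.} From any starting point, the expected time spent at $y$ is at most $\mu(y)$
times the resistance from $y$ to infinity. So the total time $\mathcal T_n$ spent in the $n$-th block satisfies
\[\sup_x\EE_x\mathcal T_n\le C\sum_ia_{n,i}^2+CA_{n+1}\le s_n/4,\qquad s_n:=C_1A_n^2\log\Theta_n,\]
for a suitable constant $C_1$. By the strong Markov property, $\PP_0(\mathcal T_n>is_n)\le4^{-i}$ for all
integers $i\ge0$. In particular, almost surely $\mathcal T_n\le\Theta_ns_n$ for all large $n$. Since
$\Theta_{n-1}s_{n-1}=o(s_n)$, the total time spent in $[0,x_{n-1}]$ is at most $s_n$ for all large $n$.

\emph{Returns.} For $1\le i\le\Theta_{n-1}$, let $G_{n,i}$ be the event that the chain visits $x_{n-1,i}$ after
spending more than $(i-1)s_n$ units of time in the $n$-th block. From any point of that block,
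$x_{n-1,i}$ is hit with probability at most $2^{i-\Theta_{n-1}}$, by comparison of the resistances to infinity.
Hence
\[\sum_{n,i}\PP_0(G_{n,i})\le\sum_{n,i}4^{1-i}\,2^{i-\Theta_{n-1}}\le4\sum_n2^{-\Theta_{n-1}}<\infty ,\]
and almost surely only finitely many of these events occur.

\emph{Conclusion.} Let $t$ be large, and let $n$ be the index of the farthest block reached by time $t$.
As $G_{n,1}$ does not occur, $X_t>x_{n-1,1}$. If $x_{n-1,i-1}<X_t\le x_{n-1,i}$ with $i\ge2$, then
$X_t^2\ge(i-1)A_{n-1}^2$. Moreover $t\le is_n$, because $G_{n,i}$ does not occur. If instead $X_t>x_{n-1}$,
then $X_t^2\ge\Theta_{n-1}A_{n-1}^2$ and $t\le(\Theta_n+1)s_n$. In both cases
\[\frac{X_t^2}t\ge c\,\frac{A_{n-1}^2}{s_n}\ge c\,\frac{2^{-2\Theta_n/\a}}{\log\Theta_n}.\]
The chain has made at least $A_{n-1}$ jumps by time $t$, so $t\ge A_{n-1}/2$ by the law of large numbers.
Thus $n\log n\le C\log t$. This gives $2^{\Theta_n}\le C\log t\,(\log_3t)^2$ and $\log\Theta_n\le C\log_3t$.
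Hence, almost surely, for all large $t$,
\[X_t\ge c\,\sqrt t\,(\log t)^{-1/(d-2)}(\log_3t)^{-(d+2)/(2d-4)} .\]
If we write the right hand side as $\sqrt t\,h(t)$, then $h$ satisfies \eqref{eq-DE}. It even satisfies
\eqref{eq-test} with the denominator replaced by $(\log(1/h))^b$, for any $b<1$. So the power of the
logarithm in \eqref{eq-test} cannot be lowered.
\end{eg}

\end{document}
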